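# The Hopf–Galois correspondence without separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui, Vercruysse and Wiese proved a Galois correspondence for separable field extensions that are Hopf–Galois for a proartinian Hopf algebra. We prove it without separability, and more generally for any Hopf–Galois algebra over a division ring. We then determine when it reaches every intermediate ring. It always does for outer proartinian actions. For fields we give a necessary and sufficient criterion. We also classify the normal extensions of finite inseparable degree for which some, or every, Hopf–Galois structure has this property.

## 1. Setting and results

Let k be a field and write ⊗ = ⊗_k. Let A be a Hopf k-algebra, and give H = A\* the topology of pointwise convergence. The *proartinian* Hopf algebras of [BVW] are those H for which A is a directed union of finite-dimensional Hopf subalgebras A_i.

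Let L be a discrete H-module algebra. Equivalently, L is a right A-comodule algebra, with ρ(x) = x₀⊗x₁ and h·x = x₀h(x₁). Let K ⊆ L be a division k-subalgebra, not necessarily central, with ρ(c) = c⊗1 for all c ∈ K. For a right K-subspace E ⊆ L and a subset I ⊆ H, put

$$J(E)=\{h\in H: h\cdot E=0\},\qquad L^I=\{x\in L: I\cdot x=0\}.$$

Spaces of maps into L carry the topology of pointwise convergence. We say that L/K is **H-Galois** if

$$L\hat\otimes H\to \operatorname{End}(L_K),\qquad x\otimes h\mapsto\bigl(y\mapsto x(h\cdot y)\bigr),$$

is a homeomorphism. We call E **rational** if the induced map $L\hat\otimes H/J(E)\to\operatorname{Hom}(E_K,L_K)$ is a homeomorphism. An **H-subextension** is a rational intermediate ring. It is **H-normal** if it is also H-stable. A closed subspace I ⊆ H is a *coideal* if ε(I) = 0 and Δ(I) vanishes in $H/I\,\hat\otimes\,H/I$.

For L a field, k = K and H proartinian, these are the definitions of [BVW]. We call the structure **full** if every intermediate ring is an H-subextension.

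### Previous results

- Chase and Sweedler [CS] proved that the finite Hopf–Galois correspondence is injective. Marciniak and Szamotulski [MS] treat all finite-dimensional Hopf algebras.
- The main theorem of [BVW] concerns *separable field extensions* and *proartinian* H. It matches H-subextensions with closed left ideal coideals, H-normal ones with closed Hopf ideals, and finite ones with open ideals. The proof uses Greither–Pareigis theory [GP], which requires separability.
- Over a central base, Van Oystaeyen–Zhang [VZ] and Schauenburg [S1, S2] match subcomodule algebras with quotients of a second Hopf algebra, under flatness conditions or for skew fields. See also [T, Sk2]. For fields, this theory yields a bijection between subgroup schemes and their fixed fields. I do not claim that bijection as new.
- Masuoka and Yanai [MY] prove a Galois correspondence for outer actions of *finite-dimensional pointed* Hopf algebras on prime algebras.
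- Stefanello and Trappeniers [ST, Theorem 4.24] prove the following, which we use below.

> **(ST)** All Hopf–Galois structures on a finite Galois extension with group Γ are full if and only if Γ is cyclic and ℓ ∤ r−1 for all primes ℓ, r dividing |Γ|.

They phrase fullness using fixed fields of Hopf subalgebras H′ ⊆ H. This is equivalent, because the left ideal coideals of a cocommutative Hopf algebra are exactly the HH′⁺ [N]. For inseparable extensions, Chase observed that fullness can fail (see [CRV]). I know of no earlier criterion in that case.

### New results

**Theorem A.** *Let L/K be H-Galois.*

*(a) The maps E ↦ J(E) and I ↦ L^I are inverse, inclusion-reversing bijections between rational subspaces of L and closed left ideals of H.*

*(b) They match H-subextensions with closed left ideal coideals, and H-normal ones with closed two-sided ideal coideals. A rational E has finite right dimension over K if and only if J(E) is open.*

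*(c) The intersection of any family of H-subextensions, and the ring the family generates, are H-subextensions.*

*(d) Suppose H is proartinian. Then closed two-sided ideal coideals are Hopf ideals, and each H-normal E is H/J(E)-Galois over K. For finite-dimensional rational E we have dim E_K = dim_k H/J(E). If L is a division ring, so is every intermediate ring.*

*(e) If L is a field, then H is automatically proartinian and cocommutative, and L/K is algebraic.*

In particular, the whole main theorem of [BVW] holds with the word "separable" deleted. The proof is a base-change argument in the style of [T, Sch]. The remaining theorems determine when the correspondence covers all intermediate rings.

**Theorem B.** *Let L/K be H-Galois with H proartinian. If the centralizer of K in L is k, then every K-sub-bimodule of L is rational. Hence **all** intermediate rings correspond bijectively to the closed left ideal coideals of H.*

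Here H need not be finite-dimensional, pointed or semisimple. Unlike [MY], we require K to be a division ring.

In the remaining statements L is a field and k = K. Let $\bar K\supseteq L$ be an algebraic closure, let Kˢ be the separable closure of K in it, and put S = L ∩ Kˢ. For H-normal M, let G_M be the affine group scheme whose coordinate ring is the continuous dual of H/J(M).

**Theorem C.** *Let L/K be an H-Galois field extension of characteristic p > 0. Then S is H-normal. The structure is full if and only if:*

1. *every finite subextension of L/K is simple;*
2. *the induced structure on S/K is full;*
3. *G_M(KˢM) = G_M(Kˢ) for every H-normal M ⊇ S with [M:S] < ∞.*

*If L/K is normal, (3) can be replaced by $G_L(\bar K)=G_L(K^s)$. If L/K is purely inseparable, fullness is equivalent to (1), and so does not depend on H.*

**Theorem D.** *Let L/K be a normal algebraic extension, possibly infinite. Put Γ = Aut(L/K) and P = L^Γ, and suppose [P:K] < ∞.*

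*(a) L/K has a full Hopf–Galois structure if and only if P/K is simple.*

*(b) Suppose P/K is simple. Then all Hopf–Galois structures on L/K are full if and only if:*

- *(i) Γ is procyclic, and ℓ ∤ r−1 for all primes ℓ, r dividing its order; and*
- *(ii) if P ≠ K, then for each prime ℓ dividing the order of Γ, we have ℓ ≠ char K and K contains no primitive ℓ-th root of unity.*

This extends (ST) to infinite and to inseparable extensions. In the inseparable case the answer depends on the arithmetic of K, not just on Γ.

## 2. Proof of Theorem A

The map B ↦ B^⊥ is an inclusion-reversing bijection from subspaces of A to closed subspaces of H. Under it:

- left coideals (ΔB ⊆ A⊗B) correspond to left ideals;
- subcoalgebras correspond to two-sided ideals;
- unital subalgebras correspond to coideals;
- finite-dimensional subspaces correspond to open subspaces.

Let B(E) be the smallest subspace of A with ρ(E) ⊆ L⊗B(E), and put L_B = ρ⁻¹(L⊗B). Then J(E) = B(E)^⊥ and $L^{B^\perp}=L_B$. Consider the (K,L)-bimodule map

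$$\beta:L\otimes_KL\to L\otimes A,\qquad y\otimes z\mapsto y_0z\otimes y_1 .$$

**Lemma 1.** *L/K is H-Galois if and only if β is bijective. In that case, E is rational if and only if*

$$\beta(E\otimes_KL)=L\otimes B\tag{∗}$$

*for some subspace B ⊆ A. Necessarily B = B(E).*

*Proof.* For a free right L-module X, put X^∨ = Hom(X_L, L_L). This is a topological product of copies of L. A continuous left L-linear map X^∨ → L depends on finitely many coordinates, so it is evaluation at a unique element of X. Thus X is naturally the continuous dual of X^∨. It follows that a map of free right L-modules is bijective if and only if its transpose is a homeomorphism.

There are topological identifications

$$(E\otimes_KL)^\vee=\operatorname{Hom}(E_K,L_K),\qquad (L\otimes B)^\vee=\operatorname{Hom}_k(B,L)=L\hat\otimes H/B^\perp .$$

Under them, the two maps defined in §1 are the transposes of β and of its restriction E⊗_K L → L⊗B(E). Finally, (∗) gives B(E) ⊆ B, and the reverse inclusion follows from β(E⊗_K L) ⊆ L⊗B(E). ∎

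**Proof of (a).** Let B be a left coideal, and let bars denote classes in A/B. The map

$$\delta:A\to A\otimes A/B,\qquad a\mapsto a_1\otimes\bar a_2,$$

vanishes on B. Applying the counit shows that its kernel is exactly B.

The space L_B is the kernel of the right K-linear map y ↦ y₀⊗ȳ₁. Since −⊗_K L is exact, L_B⊗_K L is the kernel of

$$\theta:L\otimes_KL\to (L\otimes_KL)\otimes A/B,\qquad y\otimes z\mapsto (y_0\otimes z)\otimes\bar y_1 .$$

Coassociativity gives (β⊗id)θ = (id⊗δ)β. As β is bijective, β(L_B⊗_K L) = L⊗B. So L_B is rational and B(L_B) = B.

Conversely, let E be rational and put B = B(E). Then B is a left coideal, because J(E) is a left ideal. We have E ⊆ L_B, and E⊗_K L and L_B⊗_K L have the same image under β. Hence E = L_B. This proves (a).

We record a consequence:

> (†) A subspace is rational if and only if it is the common kernel of a set of elements of H.

Indeed, such a common kernel E equals $L^{J(E)}$.

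**Proof of (b) and (c).** Intersections of rational subspaces are rational by (†), and sums are rational by (∗). Note that β(E⊗_K L) = ρ(E)(L⊗1), where products denote additive spans. If E and E′ are rational, with associated spaces B and B′, then

$$\rho(EE')(L\otimes1)=\rho(E)(L\otimes1)(1\otimes B')=L\otimes BB'.$$

So EE′ is rational and B(EE′) = BB′. This proves (c).

Also K is rational, with B(K) = k. Therefore E is an intermediate ring if and only if B is a unital subalgebra, that is, if and only if J(E) is a coideal. If E is H-stable, then J(E) is a right ideal. If I is a right ideal, then L^I is H-stable. Finally, (∗) is an isomorphism between free modules with bases of sizes dim E_K and dim_k B, so one size is finite if and only if the other is.

**Proof of (d).** The ring L is the directed union of the subrings $L_{A_i}$, each finite-dimensional over K on the right. An isomorphism Lᵐ ≅ Lⁿ and its inverse are given by matrices over one of these subrings, which forces m = n. The dimension formula now follows from (∗).

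Let E be H-normal. Then B = B(E) is the directed union of the finite-dimensional sub-bialgebras B_i = B ∩ A_i. The identity of B_i is convolution invertible in Hom(B_i, A). It is therefore a non-zero-divisor, and hence a unit, in the finite-dimensional convolution algebra End(B_i). So B_i and B are Hopf subalgebras, and J(E) is a Hopf ideal.

Put $E_i=L_{B_i}$. Then β restricts to an injection E_i⊗_K E_i → E_i⊗B_i between right K-spaces of dimension (dim B_i)². It is therefore bijective. Taking the union and applying Lemma 1 shows that E/K is H/J(E)-Galois.

Now let L be a division ring, E an intermediate ring and 0 ≠ x ∈ E. Choose i with $x\in L_{A_i}$. Left multiplication by x on $E\cap L_{A_i}$ is injective and right K-linear, hence surjective. So x⁻¹ ∈ E.

**Proof of (e).** Here β is a ring isomorphism, so A is commutative. Hence A is the directed union of its finitely generated Hopf subalgebras B, and is faithfully flat over each of them [W, 3.3 and 14.1].

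Let 0 ≠ x ∈ L_B. The element ρ(x) ∈ L⊗B is a unit in L⊗A, and so in L⊗B by faithful flatness. Thus x⁻¹ ∈ L_B, and L_B is a field. It is a finitely generated K-algebra, because L_B⊗_K L ≅ L⊗B is a finitely generated L-algebra. By Zariski's lemma L_B/K is finite, so B is finite-dimensional by (b). Finally, L is the union of the L_B. ∎

The hypothesis in (d) is needed. For L = A = k[t,t⁻¹] with t grouplike, k[t] is H-normal but J(k[t]) is not a Hopf ideal.

## 3. Proof of Theorem B

The idea of maximizing a ratio of dimensions is borrowed from Skryabin's freeness arguments [Sk1].

Let W ⊆ L be a K-sub-bimodule. Sums of rational subspaces are rational, so we may assume that $W\subseteq M:=L_{A_i}$. Put n = dim A_i = dim M_K. By Theorem A(d), β gives an isomorphism of K-bimodules

$$M\otimes_KM\cong M\otimes A_i\cong M^n. \tag{1}$$

Let 𝒞 be the class of finite-length K-bimodules, with k acting centrally, all of whose composition factors occur in M. For a bimodule Y, put

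$$Z(Y)=\{y\in Y: cy=yc\text{ for all }c\in K\}=\operatorname{Hom}_{K\text{-}K}(K,Y).$$

For X ∈ 𝒞 define

$$d(X)=\dim X_K,\qquad f(X)=\dim_k Z(X\otimes_KM).$$

The bimodule K is simple with endomorphism ring k, and X⊗_K M has finite length. Hence f(X) is finite.

On short exact sequences, d is additive. The function f is subadditive, because −⊗_K M is exact and Z is left exact. By (1), the class 𝒞 is closed under −⊗_K M, and

$$d(X\otimes_KM)=n\,d(X),\qquad f(X\otimes_KM)=n\,f(X).\tag{2}$$

The centralizer hypothesis gives f(K) = d(K) = 1.

Choose a composition factor Y of M for which t = f(Y)/d(Y) is maximal. Since K ⊆ M, we have t ≥ 1. Subadditivity gives f ≤ td on 𝒞. It also shows that **if f(X) = td(X), then f(X′) = td(X′) for every sub-bimodule X′ ⊆ X**, because

$$td(X)=f(X)\le f(X')+f(X/X')\le f(X')+td(X/X').$$

By (2), equality holds for X = Y⊗_K M. This bimodule contains a copy of K, because f(Y) > 0. Hence t = f(K)/d(K) = 1. By (2) again, f(M) = n = d(M). Therefore f(W) = d(W).

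Now Z(M⊗A_i) = 1⊗A_i. So β maps Z(W⊗_K M) onto 1⊗B for some subspace B of dimension d(W). The right M-module β(W⊗_K M) then contains M⊗B. Both have right K-dimension n·d(W), so they are equal. Multiplying on the right by L gives β(W⊗_K L) = L⊗B, and W is rational by Lemma 1. ∎

## 4. Proof of Theorem C

From now on L is a field and k = K. Put G = Spec A, so that G_M = Spec B(M) for H-normal M. By Theorem A, L is the directed union of its finite H-normal subfields.

Let M be H-normal. By (†), a subfield of M is an H-subextension of L if and only if it is an H/J(M)-subextension of M. In particular, fullness passes from L to M.

For an intermediate field E, let 𝔞_E = ker(L⊗L → L⊗_E L). Write B⁺ = B ∩ ker ε.

**Lemma 2.** *E is an H-subextension if and only if β(𝔞_E) = L⊗𝔟 for some ideal 𝔟 of A.*

*Proof.* The ideal 𝔞_E is generated by the kernel of the multiplication map E⊗L → L, and multiplication equals (id⊗ε)β. So if (∗) holds, we may take 𝔟 = B⁺A.

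Conversely, given 𝔟, we have

$$E=\{x: x\otimes1-1\otimes x\in\mathfrak a_E\}=\{x:\rho(x)-x\otimes 1\in L\otimes\mathfrak b\}.$$

This is the common kernel of the elements h − h(1)1_H with h ∈ 𝔟^⊥. Apply (†). ∎

Through β, the points $g\in G(\bar K)$ correspond bijectively to the K-embeddings $\sigma_g:L\to\bar K$, where σ_g(x) = x₀g(x₁). We have L·σ_g(L) = L·g(A). The zero set of β(𝔞_E) in $G(\bar K)$ consists of the g for which σ_g fixes E pointwise. Since L⊗A is algebraic over L, its radical ideals are determined by their zero sets.

**Lemma 3.** *There is a smallest intermediate field L^♭ over which L is separable. It is an H-subextension if and only if G(KˢL) = G(Kˢ).*

*Proof.* Put F = KˢL and $E=F^{\operatorname{Aut}(F/K)}$, so that F/E is Galois. Suppose L is separable over an intermediate field E′. Then F = KˢE′ is the separable closure of E′, so F/E′ is Galois and E ⊆ E′. Taking E′ = L gives E ⊆ L, and L/E is separable. Thus E = L^♭.

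A K-embedding σ of L fixes E pointwise if and only if σ(L) ⊆ F. One direction holds because F/E is normal. For the other, extend σ to $\bar K$. The extension maps F into F, so it restricts to an automorphism of the algebraic extension F/K, which fixes E.

Since L⊗_E L is reduced, β(𝔞_E) is therefore the radical ideal with zero set G(F).

Suppose β(𝔞_E) = L⊗𝔟. Then $\bar K\otimes A/\mathfrak b\cong L\otimes_E\bar K$ is reduced, so the finite-dimensional subalgebras of A/𝔟 are étale. Every point of A/𝔟 then takes values in Kˢ. Hence G(F) = G(Kˢ).

Conversely, suppose G(F) = G(Kˢ). Let 𝔟 be the intersection of the kernels of all g ∈ G(Kˢ). The finite-dimensional subalgebras of A/𝔟 embed in powers of Kˢ, so they are étale. Thus L⊗𝔟 is a radical ideal with zero set G(Kˢ), and so it equals β(𝔞_E). Lemma 2 completes the proof in both directions. ∎

We now prove the theorem.

**Step 1: some H-normal fields.** Let M′ be finite and H-normal, put B = B(M′), and let q be a power of p. Taking L-spans of q-th powers in (∗) gives

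$$\beta(KM'^q\otimes L)=L\otimes KB^q .$$

Here KB^q, the span of the q-th powers in B, is a sub-bialgebra. So KM′^q is H-normal. For large q it equals M′ ∩ S. Hence S is H-normal.

Assume (1), and let S ⊆ M ⊆ L with [M:S] < ∞. Then M ⊆ SM′ for some finite H-normal M′ = K(x). The intermediate fields of the simple purely inseparable extension S(x)/S are the fields S(x^q) = S·KM′^q. So **under (1), every such M is H-normal**, and these M form a chain.

**Step 2: necessity.** Suppose the structure is full. Then (2) is clear, and (3) follows from Lemma 3 applied to M.

Subextensions of simple algebraic extensions are simple. To prove (1), we may therefore replace L by a finite H-normal subfield and show that L/K is simple. Put ω = A⁺/(A⁺)². Then β induces an L-linear isomorphism

$$\Omega_{L/K}=\mathfrak a_L/\mathfrak a_L^2\cong L\otimes\omega. \tag{3}$$

The image of $\mathfrak a_{K(x)}$ in this space is L·dx. By Lemma 2 it has the form L⊗ω′ with ω′ ⊆ ω. So *every dx is a pure tensor* in L⊗ω.

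Suppose dx = a⊗ξ and dy = b⊗η are L-independent. Then ξ and η are K-independent, and a, b, x, y are nonzero. Both

$$d(x+y)=a\otimes\xi+b\otimes\eta\qquad\text{and}\qquad d(xy)=ya\otimes\xi+xb\otimes\eta$$

are pure tensors. Hence a/b ∈ K and ya/(xb) ∈ K. This gives y/x ∈ K, contradicting the independence of dx and dy.

Thus dim Ω_{L/K} ≤ 1, that is, [L:KLᵖ] ≤ p. Write L = KLᵖ(x). Iterating gives L = KL^q(x) for every power q of p, so L = S(x). The primitive element theorem applies when all generators but one are separable, so L/K is simple.

**Step 3: sufficiency.** Assume conditions (1)–(3). By Theorem A(c), it is enough to treat an intermediate field E that is finite over K.

Put M = ES, which is H-normal by Step 1. Since M/E is separable, M^♭ ⊆ E. The field E is separable over M^♭ and purely inseparable over E ∩ S. Therefore

$$E=M^\flat\,(E\cap S).$$

The first factor is an H-subextension by condition (3) and Lemma 3. The second is one by condition (2). So E is one by Theorem A(c).

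**Step 4: the special cases.** Let L/K be normal and assume (1). Each M in Step 1 is the only field of its degree between S and L. It is therefore normal over K, which gives $G_M(K^sM)=G_M(\bar K)$.

The algebra A is the union of the B(M) and is integral over each of them. So every $\bar K$-point of G_M lifts to G. Hence condition (3) is equivalent to $G(\bar K)=G(K^s)$.

If L/K is purely inseparable, then S = K and $G(\bar K)$ is trivial, so only (1) remains. ∎

## 5. Proof of Theorem D

We have L = S⊗P and Γ = Gal(S/K). We use three elementary facts.

- The classical structure on a Galois extension is full, by (†).
- A field extension graded by an abelian group D, with all components one-dimensional over K, is Hopf–Galois with A = K[D]. This applies to a simple purely inseparable extension of degree q, with D = ℤ/q and G = μ_q.
- Structures on L₁ and L₂ give a tensor product structure on a field L₁⊗L₂. In it, L₁ is H-normal and carries its original structure.

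**Proof of (a).** We may assume char K = p > 0. Necessity is Theorem C(1).

If P/K is simple of degree q, take the tensor product structure with G = Γ × μ_q. Every finite subextension lies in S′P for some finite S′ ⊆ S, and S′P/K is simple. The structure on S is classical, and $G(\bar K)=G(K)$. By Theorem C the structure is full.

### Conditions (i) and (ii) are sufficient

Fix any Hopf–Galois structure on L/K. The finite H-normal subfields of S are cyclic over K, and their structures are full by (i) and (ST). So the structure on S is full. This settles the case P = K.

Suppose P ≠ K. Condition (1) of Theorem C holds, as in (a). It remains to prove $G_M(\bar K)=G_M(K^s)$ for each finite H-normal M.

Write G = G_M, B = B(M) and $N=G(\bar K)$. The order m = [M ∩ S : K] of N is prime to p, by (ii). Since M/K is simple, isomorphism (3) shows that ω = B⁺/(B⁺)² has dimension at most 1. If ω = 0, then G is étale and we are done. Otherwise G acts on ω by conjugation through a character. This is a grouplike element χ ∈ B of finite order.

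*The order of χ is a power of p.* If not, some power ψ of χ has prime order ℓ ≠ p. By Theorem A there is u ≠ 0 in M with ρ(u) = u⊗ψ. Then u^ℓ ∈ K and [K(u):K] = ℓ. So K(u) ⊆ S, and ℓ divides the order of Γ. As Γ is abelian, K(u)/K is Galois, and so K(u) contains a primitive ℓ-th root of unity ζ. The degree [K(ζ):K] divides both ℓ and ℓ−1. Hence ζ ∈ K, contradicting (ii).

It follows that χ is trivial on N. Write $G_{\bar K}=G^0\rtimes N$ [W, 6.8]. Each element of N acts trivially on the cotangent space of the finite local algebra 𝒪(G⁰), so it acts unipotently on that algebra. Its order is prime to p, so it acts trivially. Thus $G_{\bar K}=G^0\times N$.

Let V ⊆ G be the closed K-subscheme defined by gᵐ = 1. Then $V_{\bar K}=V^0\times N$, where V⁰ ⊆ G⁰ is defined by the same equation. The m-th power map acts on the cotangent space of G⁰ as multiplication by m ≠ 0. By Nakayama's lemma, V⁰ is a reduced point. So V is étale, and $N=V(\bar K)=V(K^s)$, as required.

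### Condition (i) is necessary

Suppose all structures on L/K are full. Tensor products show that the same holds for S/K, and for the Galois extension belonging to any direct factor of Γ. So we may assume L = S and pass to direct factors when convenient.

We use a profinite form of the skew brace construction of [GP, ST]. Let ∗ be a second profinite group law on the space Γ. Let λ be a continuous action of Γ on N = (Γ,∗) by automorphisms, such that ab = a ∗ λ_a(b). Then

$$a(b*n)=(ab)*\lambda_a(n).$$

So right multiplication is a Γ-equivariant, simply transitive action of N on $\Gamma=\operatorname{Hom}_{K\text{-alg}}(L,L)$. Apply Galois descent to the algebras of locally constant L-valued functions. This gives a Hopf–Galois structure with $G(\bar K)=N$, with Galois action λ, and with σ_n = n.

For a closed subgroup U ⊆ Γ, the zero set of $\beta(\mathfrak a_{L^U})$ is U. By fullness and Lemma 2, **every closed subgroup of Γ is λ-stable**. We apply this three times.

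*Γ is abelian.* Take a ∗ b = ba and let λ be conjugation. Then all closed subgroups are normal. By Dedekind's theorem, each finite continuous quotient of Γ is abelian or has the form Q₈ × D, with D abelian and without elements of order 4.

If Γ is not abelian, its Sylow 2-subgroup therefore contains noncommuting elements a and b. In each finite quotient where their images do not commute, those images generate a subgroup that projects isomorphically onto the factor Q₈. So the closed subgroup generated by a and b is isomorphic to Q₈ and is a retract of Γ. Being normal, it is a direct factor. This contradicts (ST).

*Γ is procyclic.* Every nonzero abelian ℓ-group has a nonzero direct summand that is cyclic or a Prüfer group. Suppose the Sylow ℓ-subgroup of Γ is not procyclic. Applying this fact twice to its Pontryagin dual gives a direct factor U × W, where U and W are nonzero quotient rings of ℤ_ℓ. We may assume that W is a quotient of U. Put

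$$(u,w)*(u',w')=(u+u',\,w+w'-uu'),\qquad \lambda_{(u,w)}(u',w')=(u',\,w'+uu').$$

These satisfy the requirements above, but U × 0 is not λ-stable. This is a contradiction.

*We have ℓ ∤ r−1.* Otherwise let U and W be the Sylow ℓ- and r-subgroups of Γ, written additively. Choose a character χ: U → ℤ_r^× of order ℓ, and put

$$(u,w)*(u',w')=(u+u',\,\chi(u')w+w'),\qquad \lambda_{(u,w)}(u',w')=\bigl(u',\,w'+(1-\chi(u'))w\bigr).$$

Again the requirements hold. Since 1 − χ(u′) is a unit whenever χ(u′) ≠ 1, the subgroup U × 0 is not λ-stable. This proves (i).

### Condition (ii) is necessary

Assume that (i) holds and (ii) fails at the prime ℓ. Write P = K(x), with q = [P:K] > 1 and x^q = c ∈ K.

The field S contains a cyclic extension of K of degree ℓ. Use Artin–Schreier theory if ℓ = p, and Kummer theory otherwise. We obtain u ∈ S∖K and a nonzero locally constant function φ: Γ → K such that

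$$\gamma(u)=u+\varphi(\gamma)v\qquad(\gamma\in\Gamma),$$

where v = 1 in the first case and v = u in the second. In both cases γ(v) ∈ K^×v. Put z = ux, so that L = S[z]/(z^q − cu^q).

Let C be the algebra of locally constant functions Γ → K, and view Γ as the group scheme Spec C. For a commutative K-algebra R, let G(R) be the set of automorphisms of L⊗R that act on S⊗R by some γ ∈ Γ(R) and send z to z + sv for some s ∈ R. This is a group, because γ(v) ∈ R^×v.

A pair (γ,s) defines such an automorphism exactly when (z+sv)^q = cγ(u)^q, that is, when s^q = cφ(γ)^q. So G is represented by

$$A=C[s]/(s^q-c\varphi^q),$$

and L is an A-comodule algebra.

The map β restricts to an isomorphism S⊗L → L⊗C. Over these subrings, L⊗L and L⊗A have bases zⁱ⊗1 and 1⊗sⁱ respectively, for 0 ≤ i < q. Since

$$\beta(z\otimes1)=z\otimes1+v\otimes s,$$

the matrix of β is triangular with units on the diagonal. So this is a Hopf–Galois structure on L/K.

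Choose γ ∈ Γ with φ(γ) ≠ 0. The point (γ, φ(γ)x) lies in $G(\bar K)$ but not in G(Kˢ). By Theorem C the structure is not full. ∎

This last structure satisfies conditions (1) and (2) of Theorem C, so condition (3) cannot be omitted.

**Corollary.** *For every field K of characteristic p, the extension $\bar K/K$ is Hopf–Galois. It has a full structure if and only if [K:Kᵖ] ≤ p.*

*Proof.* We have $\bar K=K^s\otimes K^{1/p^\infty}$. A p-basis T of K grades the second factor by $\bigoplus_T\mathbb Z[1/p]/\mathbb Z$, with one-dimensional components. The tensor product structure is classical on Kˢ and satisfies $G(\bar K)=G(K)$. By Theorem C, a full structure exists exactly when all finite extensions of K are simple. This is equivalent to [K:Kᵖ] ≤ p. ∎

## References

[BVW] H.-P. Bui, J. Vercruysse, G. Wiese, *Correspondence theorems for infinite Hopf–Galois extensions*, Doc. Math. 31 (2026), 263–310; arXiv:2404.06724.

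[CS] S. Chase, M. Sweedler, *Hopf Algebras and Galois Theory*, Lecture Notes in Math. 97, 1969.

[CRV] T. Crespo, A. Rio, M. Vela, *From Galois to Hopf Galois: theory and practice*, arXiv:1403.6300.

[GP] C. Greither, B. Pareigis, *Hopf Galois theory for separable field extensions*, J. Algebra 106 (1987).

[MS] D. Marciniak, M. Szamotulski, *Galois theory of Hopf–Galois extensions*, arXiv:0912.0291.

[MY] A. Masuoka, T. Yanai, *Hopf module duality applied to X-outer Galois theory*, J. Algebra 265 (2003).

[N] K. Newman, *A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras*, J. Algebra 36 (1975).

[S1] P. Schauenburg, *Hopf bi-Galois extensions*, Comm. Algebra 24 (1996).

[S2] P. Schauenburg, *Galois correspondences for Hopf bi-Galois extensions*, J. Algebra 201 (1998).

[Sch] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. 72 (1990).

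[Sk1] S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007).

[Sk2] S. Skryabin, *Hopf algebraic homogeneous spaces interpreted rationally: the Abe–Kanno theorem*, arXiv:2607.01195.

[ST] L. Stefanello, S. Trappeniers, *On the connection between Hopf–Galois structures and skew braces*, Bull. London Math. Soc. 55 (2023).

[T] M. Takeuchi, *A Hopf algebraic approach to the Picard–Vessiot theory*, J. Algebra 122 (1989).

[VZ] F. Van Oystaeyen, Y. Zhang, *Galois-type correspondences for Hopf Galois extensions*, K-Theory 8 (1994).

[W] W. Waterhouse, *Introduction to Affine Group Schemes*, Springer, 1979.
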